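\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{introchi}{Theorem \ref{thm:chi}}
\newtheorem*{introall}{Theorem \ref{thm:all}}
\newtheorem*{introbr}{Theorem \ref{thm:brauer}}
\newtheorem*{introch}{Theorem \ref{thm:ch}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Alg}{\mathrm{Alg}^2_{\Bbbk}}
\newcommand{\Sep}{\mathrm{Sep}_{\Bbbk}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\SymMon}{\mathrm{SymMon}}
\newcommand{\Fun}{\mathrm{Fun}}
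\newcommand{\Map}{\mathrm{Map}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\EHFT}{\mathcal{E}\text{-}\mathcal{HFT}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title[Extended HFTs with Arbitrary Targets]{Two-Dimensional Extended Homotopy Field Theories with Arbitrary Targets and Tangential Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify two-dimensional extended homotopy field theories with values in the Morita bicategory of a commutative ring, with no restriction on the ring, the target space, or the tangential structure. Oriented theories correspond to separable Frobenius algebras graded by a crossed module of the target. For a general tangential structure, a theory is a local system of finite \'etale algebras together with a Brauer class twisted by the first Stiefel--Whitney class. The cobordism hypothesis is not assumed: we derive its two-dimensional bicategorical form, for every tangential structure, from the unoriented and framed classification theorems.
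\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homotopy field theory (HFT), in the sense of Turaev \cite{Tu}, is a topological field theory whose manifolds carry maps to a target space $X$. S\"ozer \cite{So} studied $2$-dimensional HFTs that are extended down to points (E-HFTs) when $X$ is a $K(G,1)$-space. He presented their cobordism bicategory by generators and relations, and described the oriented theories with values in the bicategory $\Alg$ of algebras over a commutative ring $\Bbbk$ by $G$-graded Frobenius algebras. He also treated unoriented theories when $G$ has exponent two. In this paper we remove the hypothesis that $X$ is aspherical, and we allow every tangential structure.

\subsection{Main results}
A tangential structure is a $GL_2(\mathbb R)$-space $Y$, or equivalently a space $B$ over $BO(2)$. It has a cobordism bicategory $\Bord_2^Y$, and for a symmetric monoidal bicategory $\cC$ we write
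\[
\cT(Y,\cC)=\SymMon(\Bord_2^Y,\cC).
\]
The bicategory $\EHFT(X,\cC)$ of oriented E-HFTs with target $X$ is the case $B=X\times BSO(2)$. Unoriented E-HFTs are the case $B=X\times BO(2)$.

The $2$-type of a connected CW-complex is described by a crossed module $\chi:N\to H$. A \emph{separable Frobenius $\chi$-algebra} is a strongly $H$-graded Frobenius algebra $A$ with separable identity component, together with a homomorphism $u:N\to A^\times$ such that $u_n\in A_{\chi(n)}$ and $au_n=u_{{}^hn}\,a$ for $a\in A_h$. These algebras and their graded Morita contexts form a bicategory $\Frob^\chi$ (Definition \ref{def:chi}).

\begin{introchi}
Let $\Bbbk$ be a commutative ring and let $X$ be a connected CW-complex whose $2$-type is given by $\chi$. Then $\EHFT(X,\Alg)\simeq\Frob^\chi$.
\end{introchi}

For $N=1$ this is the main theorem of \cite{So}, up to a correction that is needed in positive characteristic (Remark \ref{rem:central}).

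For general tangential structures, let $\Sep$ be the bigroupoid of separable $\Bbbk$-algebras that are finitely generated projective over $\Bbbk$, Morita contexts, and their isomorphisms. It has an involution $A\mapsto A^{\op}$. Let $w\in H^1(B;\Z/2)$ be the first Stiefel--Whitney class and let $\widehat B\to B$ be the orientation double cover.

\begin{introall}
For every commutative ring $\Bbbk$ and every tangential structure $Y$,
\[
\cT(Y,\Alg)\simeq\Map_{\Z/2}(\widehat B,\Sep).
\]
In particular, this bigroupoid depends only on the $2$-type of $B$ and on $w$.
\end{introall}

This leads to a complete set of invariants. To a local system $R$ of finite \'etale $\Bbbk$-algebras on $B$ we attach an abelian group $\Br^w(B;R)$. A subscript $w$ on a coefficient system means that its monodromy is composed with inversion along the loops on which $w$ is nonzero.

\begin{introbr}
Equivalence classes of objects of $\cT(Y,\Alg)$ correspond bijectively to isomorphism classes of pairs $(R,\beta)$ with $\beta\in\Br^w(B;R)$. If $\Bbbk$ is a field, there is an exact sequence
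\[
0\to H^2(B;R^\times_w)\to\Br^w(B;R)\to H^0(B;\Br(R)_w)\to H^3(B;R^\times_w).
\]
If $\Bbbk$ is separably closed, theories are classified by finite coverings $\widetilde B\to B$ with a class in $H^2(\widetilde B;\Bbbk^\times_w)$.
\end{introbr}

The proofs have an algebraic part and a geometric part. The algebraic part determines the whole $O(2)$-action on the fully dualizable objects of $\Alg$ (Proposition \ref{prop:action}). The geometric part is a presentation of $\Bord_2^Y$ (Theorem \ref{thm:pres}), which has the following consequence.

\begin{introch}
For every tangential structure $Y$, every space $X$, and every symmetric monoidal bicategory $\cC$,
\[
\cT(Y,\cC)\simeq\Map_{O(2)}\big(Y,(\cC^{fd})^\sim\big),\qquad
\cT(X\times Y,\cC)\simeq\Fun\big(\Pi_2X,\cT(Y,\cC)\big).
\]
\end{introch}

The main step is to show that a map computed from a decomposition of a surface into discs is invariant under the mapping class group. We prove this by an induction along arcs, which needs no new singularity theory.

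\subsection{Related works}
The first equivalence of Theorem \ref{thm:ch} is the structured cobordism hypothesis in dimension two for bicategorical targets, and its statement is not ours. Lurie formulated it in all dimensions and outlined a proof \cite[Theorem 2.4.18]{Lu}. The preprints of Grady and Pavlov \cite{GP1,GP2} treat it for their smooth $(\infty,d)$-categories of bordisms. For the cobordism bicategories of Schommer-Pries \cite{SP}, it was proved for framings \cite{Ps}, orientations \cite{SP,HV}, and $r$-spin structures \cite{CS}. S\"ozer \cite{So} verified it for $G\times SO(2)$ when $\cC=\Alg$ and $\Bbbk$ is algebraically closed of characteristic zero, and left the case of $G\times O(2)$ unfinished. We prove the general bicategorical case so that our classification is unconditional; we prove nothing about $(\infty,2)$-categorical targets. The plan of putting structures on the unoriented generators is sketched in \cite[Section 3.5]{SP}. Our decorations adapt Lurie's reduction to the unoriented case \cite[Section 3.2]{Lu}, and the surgery of arcs is that of Hatcher \cite{Ha}.

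To our knowledge, Theorems \ref{thm:chi}, \ref{thm:all}, and \ref{thm:brauer} have not appeared in this generality even as consequences of the cobordism hypothesis. Over algebraically closed fields, homotopy fixed points in $\Alg$ were computed for $SO(2)$ and $G\times SO(2)$, and the $SO(2)$-action was shown to be trivializable \cite{Da,HSV,HV}. The closest later work is that of M\"uller and Stehouwer \cite{MS}. They classify theories with reflection structure and spin-statistics, with values in complex superalgebras, by stellar Frobenius algebras graded by a $2$-group. Their cobordism bicategory is defined by the universal property that the cobordism hypothesis predicts. We do not treat superalgebras or reflection structures.

Frobenius algebras graded by crossed modules go back to the work of Porter and Turaev on nonextended HFTs \cite{PT}; see also \cite{ST}. Moore and Segal \cite{MoS} described semisimple nonextended equivariant theories by finite $G$-sets with $B$-fields. Theories were constructed from gerbes in \cite{BTW,MWo}, and from orientation-twisted classes in \cite{Yo}. For aspherical $B$ and $w=0$, the exact sequence in Theorem \ref{thm:brauer} is the familiar one for equivariant Brauer groups \cite{FW}.

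\medskip\noindent\textbf{Conventions.}
Spaces are compactly generated, $I=[0,1]$, and $\Gamma=GL_2(\mathbb R)\simeq O(2)$. A weak equivalence of $\Gamma$-spaces is an equivariant map that is a weak equivalence of underlying spaces, and the mapping spaces $\Map$ are derived. All $2$-functors and transformations are weak, with invertible constraints, unless they are called strict. We write $\cC^\sim$ for the maximal sub-bigroupoid of $\cC$ and $\Pi_2K$ for the fundamental bigroupoid of a space $K$. Bigroupoids are identified with $2$-types, so that $\Fun(\Pi_2K,\cA)\simeq\Map(K,\cA)$ for a bigroupoid $\cA$. Morita contexts are invertible.

\section{The $2$-dimensional $Y$-cobordism Bicategory}

\subsection{Structured cobordisms}
Let $\Bord_2$ be the unoriented cobordism bicategory of \cite[Section 3.2]{SP}. Its objects are closed $0$-manifolds and its $1$-morphisms are $1$-cobordisms. Its $2$-morphisms are isomorphism classes of \emph{$2$-cobordisms}. These are compact surfaces with corners whose boundary consists of the source, the target, and vertical edges of the form $\mathrm{pt}\times I$. Isomorphisms respect the identifications near the boundary. We write $\MCG(\Sigma)$ for the group of isotopy classes of automorphisms of a $2$-cobordism $\Sigma$.

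Each of these manifolds $M$ has a germ of a $2$-dimensional neighborhood, and hence a principal $\Gamma$-bundle of frames $\mathrm{Fr}(M)\to M$.

\begin{definition}
Let $Y$ be a $\Gamma$-space. A \emph{$Y$-structure} on $M$ is an equivariant map $\mathrm{Fr}(M)\to Y$. On a $2$-cobordism we require it to be constant along each vertical edge. The space of $Y$-structures is denoted by $Y(M)$.

The objects and $1$-morphisms of $\Bord_2^Y$ are those of $\Bord_2$ equipped with $Y$-structures. Its $2$-morphisms are the classes $[\Sigma,\theta]$ of $2$-cobordisms with $Y$-structure, modulo isomorphism and homotopy of $\theta$ relative to the boundary.
\end{definition}

This is the structured cobordism bicategory of \cite[Chapter 3]{SP}, except that we do not extend structures over the germs; this does not change the equivalence class. Framings correspond to $Y=\Gamma$, and orientations to the two-point space $\ori=\pi_0\Gamma$. If $\Gamma$ acts trivially on $X$, then $X\times\ori$ and $X$ give oriented and unoriented manifolds with maps to $X$. Thus $\EHFT(X,\cC)=\cT(X\times\ori,\cC)$. For aspherical $X$ this is equivalent to the definition in \cite{So}, as noted in Section 2 there.

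We record what we need about the symmetric monoidal structure. The definition of a symmetric monoidal bicategory consists of \emph{operations} (products and compositions), \emph{structure cells} (identities, associators, unitors, braidings, their chosen inverses, and the coherence $2$-cells), and \emph{axioms}. An axiom equates two expressions in a list $x$ of objects, $1$-morphisms, and $2$-morphisms. When $x$ is a list of cobordisms, let $Y(x)$ be the space of $Y$-structures on its members that agree on common faces.

In $\Bord_2$ the structure cells are mapping cylinders. So if $u$ is an operation, a structure cell, or a side of an axiom, then $u(x)$ is obtained from the union of the members of $x$ by inserting cylinders. In $\Bord_2^Y$ it carries the structure pulled back along the map that collapses these cylinders.\footnote{Reparametrizing an interval, as one does in a vertical composition, multiplies one vector of a frame by a positive function. We always undo such a rescaling in a collar. The ways of doing so form a convex set that does not depend on $Y$.} In particular, structure $1$-cells carry constant structures. The collapse is a homotopy equivalence, and the axioms are verified by reparametrizing the cylinders. Hence the construction has the following two properties.

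\begin{enumerate}
\item[(C1)] Evaluating $u$ in $\Bord_2^Y$ defines a weak equivalence $j_u:Y(x)\to Y(u(x))$, natural in $Y$.
\item[(C2)] For each axiom $u=v$, reparametrization gives an isomorphism $h:u(x)\to v(x)$ such that $h^*j_v(\theta)$ and $j_u(\theta)$ are homotopic relative to the boundary for all $\theta\in Y(x)$.
\end{enumerate}

\subsection{The unoriented and framed classifications}
A presentation $\bP$ generates a symmetric monoidal bicategory $\sF(\bP)$; we use the fully weak version. Its objects are \emph{words} in the generating objects. Its $1$-morphisms are \emph{sentences}, that is, formal composites and products of generators and structure $1$-cells. Its $2$-morphisms are represented by similar expressions, called \emph{paragraphs}.

The bicategory $\bP(\cC)$ has as objects the assignments of cells of $\cC$ to the generators that satisfy the relations. A $1$-morphism assigns a $1$-morphism to each generating object and an invertible $2$-morphism to each generating $1$-morphism, naturally in the generating $2$-morphisms. A $2$-morphism assigns a $2$-morphism to each generating object, naturally in the generating $1$-morphisms.

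\begin{theorem}[{\cite[Theorems 2.25 and 2.78, Section 3.4]{SP}}]\label{thm:SP}
\leavevmode
\begin{enumerate}[(a)]
\item A symmetric monoidal $2$-functor is an equivalence if it is essentially surjective on objects, essentially full on $1$-morphisms, and fully faithful on $2$-morphisms.
\item For any presentation $\bP$, the inclusion $\bP(\cC)\to\SymMon(\sF(\bP),\cC)$ is an equivalence.
\item There is a strict equivalence $\sF(\bP)\to\Bord_2$ for a presentation $\bP$ of the following form. The only generating object is a point $m$. The generating $1$-morphisms are the elbows $\one\to m\otimes m$ and $m\otimes m\to\one$. Each generating $2$-morphism (cup, cap, saddles, cusps, symmetries) is a disc whose boundary contains an elbow. Both sides of each relation are discs.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem E]{Ps}}]\label{thm:Ps}
Evaluation at the positively framed point is an equivalence from $\cT(\Gamma,\cC)$ to the bigroupoid $(\cC^{fd})^\sim$ of fully dualizable objects of $\cC$.
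\end{theorem}

From now on $\bP$ is the presentation in Theorem \ref{thm:SP}(c). Let $\bP^+$ be obtained from it by adding a $1$-morphism $\ell:m\to m$ and an invertible $2$-morphism $\varepsilon:\ell\Rightarrow\id_m$. The interval $\ell$ will carry nonconstant structures. Sending $\ell$ to $\id_m$ and $\varepsilon$ to the identity gives a strict $2$-functor
\[
\rho:\sF(\bP^+)\to\Bord_2 .
\]
It is an equivalence, because $\varepsilon$ identifies every sentence, naturally, with a sentence not containing $\ell$. We use the same letter for a word or sentence of $\bP^+$ and for its image under $\rho$. We fix surfaces representing the generators, so that each paragraph $u$ determines a $2$-cobordism $|u|$.

\section{Decorated Cobordisms and Their Decompositions}

In this section $Y$ and $\cC$ are fixed. We attach to each unoriented cobordism a family of cells of $\cC$, indexed by all of its $Y$-structures.

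\subsection{Local systems}
For a space $K$, put $\cC^K=\Fun(\Pi_2K,\cC)$, with the pointwise symmetric monoidal structure. Pullback along a continuous map is a strict symmetric monoidal $2$-functor. We omit pullbacks along restriction maps from the notation.

\begin{lemma}\label{lem:ls}
\leavevmode
\begin{enumerate}[(a)]
\item A weak equivalence $K\to L$ induces an equivalence $\cC^L\to\cC^K$.
\item Two parallel $2$-morphisms of $\cC^K$ are equal if they agree at one point of each path component.
\item Let $q:K\to L$ be a map and let $f,g$ be parallel $1$-morphisms of $\cC^L$. Then any $\alpha:q^*f\Rightarrow q^*g$ is constant along paths in the fibers of $q$.
\item Let the inclusion $K_0\subset K$ be a weak equivalence, and let $F,F'\in\cC^K$. Every $1$-morphism $f:F|_{K_0}\to F'|_{K_0}$ is the restriction of a $1$-morphism $F\to F'$. Any two such extensions are related by a unique isomorphism that is the identity over $K_0$.
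\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\Pi_2K\to\Pi_2L$ is an equivalence. The modification axiom along a path determines the component at one end from the component at the other, since paths are sent to equivalences. This gives (b). For a path in a fiber of $q$, the naturality cells of $q^*f$ and $q^*g$ consist of unit constraints, so the same axiom gives (c).

For (d), use (a) to find $g:F\to F'$ and an isomorphism $g|_{K_0}\cong f$. Replace the components of $g$ at the points of $K_0$ by those of $f$, and conjugate the naturality cells accordingly. Uniqueness follows from (a).
\end{proof}

Let $PK$ be the path space of $K$. There is a tautological transformation $\pi$ between the two endpoint $2$-functors $\Pi_2PK\to\Pi_2K$, whose component at $\gamma$ is $\gamma$. For $F\in\cC^K$, whiskering gives a $1$-morphism $F(\pi)$ of $\cC^{PK}$ with components $F(\gamma)$.

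\subsection{Local data and decorations}
Given $F\in\cC^{Y(m)}$, evaluating a word $a$ gives an object $F_a\in\cC^{Y(a)}$.

\begin{definition}
A \emph{$1$-datum} consists of an object $F\in\cC^{Y(m)}$ and, for each elbow $W:a\to b$, a $1$-morphism $f_W:F_a\to F_b$ of $\cC^{Y(W)}$. We put $f_\ell=F(\pi)$, using $Y(\ell)=PY(m)$.
\end{definition}

For a sentence $s$, let $Y_0(s)\subset Y(s)$ consist of the structures that are constant on the cylinders of all structure $1$-cells occurring in $s$. Evaluating $s$ on a $1$-datum gives a $1$-morphism $s^{\cC}$ of $\cC^{Y_0(s)}$.

For each structure $1$-cell $\kappa$ of $\sF(\bP^+)$, use Lemma \ref{lem:ls}(d) to choose an extension $f_\kappa$ of $\kappa^{\cC}$ to $Y(\kappa)$. Evaluation then gives, for every sentence $s:a\to b$, a $1$-morphism $f_s:F_a\to F_b$ of $\cC^{Y(s)}$ that extends $s^{\cC}$.

\begin{definition}
Let $\Sigma:s\Rightarrow t$ be a $2$-cobordism between two specified sentences. A \emph{decoration} of $\Sigma$ is a $2$-morphism $\alpha:f_s\Rightarrow f_t$ of $\cC^{Y(\Sigma)}$.
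\end{definition}

Here $f_s$ and $f_t$ are parallel over $Y(\Sigma)$ because structures are constant along vertical edges. By Lemma \ref{lem:ls}(c), the component $\alpha(\theta)$ depends only on the homotopy class of $\theta$ relative to the boundary. Therefore isotopic isomorphisms transport decorations in the same way, and $\MCG(\Sigma)$ acts on the set of decorations of $\Sigma$.

\begin{lemma}\label{lem:dec}
Words, sentences, and isomorphism classes of decorated $2$-cobordisms form a symmetric monoidal bicategory $\cD$, with a strict forgetful $2$-functor to $\Bord_2$. The isomorphisms in \textup{(C2)} preserve decorations.
\end{lemma}

\begin{proof}
On objects and $1$-morphisms the structure is that of $\sF(\bP^+)$. Let $u$ be a structure $2$-cell or an operation on $2$-morphisms, and let $x$ be a list of words, sentences, and decorated $2$-cobordisms. The cells attached to the members of $x$ pull back to $\cC^{Y(x)}$. Evaluating $u$ there gives a $2$-morphism $u^{\cC}(x)$.

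The map $j_u$ puts constant structures on the structure $1$-cells that $u$ introduces. So it pulls back the $1$-morphisms attached to the source and target of $u(x)$ to the source and target of $u^{\cC}(x)$. By (C1) and Lemma \ref{lem:ls}(a), there is a unique decoration $\alpha_{u(x)}$ with
\begin{equation}\label{eq:dec}
j_u^*\alpha_{u(x)}=u^{\cC}(x).
\end{equation}
This defines the operations and structure $2$-cells of $\cD$, compatibly with isomorphisms of the members of $x$. Pullback is strict, so \eqref{eq:dec} holds for composite expressions by induction.

Let $u=v$ be an axiom and let $h$ be as in (C2). The axiom holds in $\cC$, so for $\theta\in Y(x)$ we have
\[
\alpha_{u(x)}(j_u\theta)=\alpha_{v(x)}(j_v\theta)=(h^*\alpha_{v(x)})(h^*j_v\theta)=(h^*\alpha_{v(x)})(j_u\theta).
\]
The image of $j_u$ meets every path component. Hence $\alpha_{u(x)}=h^*\alpha_{v(x)}$ by Lemma \ref{lem:ls}(b).
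\end{proof}

For $\Sigma:s\Rightarrow t$, let $Y_0(\Sigma)$ consist of the structures whose restrictions lie in $Y_0(s)$ and $Y_0(t)$. If $D$ is a generating disc of $\bP$, this asks for constancy along some disjoint arcs of $\partial D$, because $\partial D$ contains an elbow. Collapsing these arcs leaves a contractible space. Thus the inclusion $Y_0(D)\subset Y(D)$ and evaluation at a frame $Y(D)\to Y$ are weak equivalences.

\begin{definition}
A \emph{$2$-datum} is a $1$-datum together with a $2$-morphism $\alpha_D:s^{\cC}\Rightarrow t^{\cC}$ of $\cC^{Y_0(D)}$ for each generating disc $D:s\Rightarrow t$ of $\bP$.
\end{definition}

Each $\alpha_D$ extends uniquely to a decoration of $D$. We give $\varepsilon^{\pm1}$ the unique decorations that are the unit constraint of $F$, or its inverse, on constant structures. By Lemma \ref{lem:dec}, every paragraph $u$ then gives a decoration $\alpha_u$ of $|u|$.

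\begin{definition}
A $2$-datum is a \emph{local datum} if $\alpha_u=h^*\alpha_v$ for each relation $u=v$ of $\bP$. Here $h:|u|\to|v|$ is the isomorphism of discs, which is unique up to isotopy.
\end{definition}

\begin{remark}\label{rem:choices}
Two choices of the extensions $f_\kappa$ give canonically isomorphic $1$-morphisms $f_s$, and the isomorphisms are identities over $Y_0(s)$. They conjugate one version of $\alpha_u$ to the other, by \eqref{eq:dec} and the naturality of the structure $2$-cells of $\cC$. So neither the notion of a local datum nor the restriction of $\alpha_u$ to $Y_0(|u|)$ depends on the choices. Extensions can be pulled back along maps $Y'\to Y$ and pushed forward along strict symmetric monoidal $2$-functors $\cC\to\cC'$, and the decorations $\alpha_u$ are compatible with both.
\end{remark}

\subsection{Independence of the decomposition}
The relations of $\bP$ involve only discs. The next theorem shows that they suffice for all surfaces.

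\begin{theorem}\label{thm:indep}
Fix a local datum, and let $u,v:s\Rightarrow t$ be paragraphs. Then $\alpha_u=h^*\alpha_v$ for \emph{every} isomorphism $h:|u|\to|v|$.
\end{theorem}

Theorem \ref{thm:SP}(c) gives this equality only for \emph{some} isomorphism. To go further we use arcs. A properly embedded arc in a compact surface is \emph{essential} if it is not homotopic into the boundary relative to its endpoints. For a compact surface $\Sigma$ without closed components, let $c(\Sigma)$ be the sum of the squares of the first Betti numbers of its components.

\begin{lemma}\label{lem:arcs}
Let $\Sigma$ be a compact surface without closed components, orientable or not.
\begin{enumerate}[(a)]
\item Cutting along an arc does not increase $c$, and cutting along an essential arc decreases it. If $c(\Sigma)>0$, then $\Sigma$ contains an essential arc.
\item Any two essential arcs in the same component are joined by a finite chain of essential arcs in which consecutive arcs are disjoint.
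\end{enumerate}
\end{lemma}

\begin{proof}
(a) A nonseparating arc lowers the Betti number $r$ of its component by one. A separating arc replaces $r$ by $r_1,r_2$ with $r_1+r_2=r$. If it is essential, neither side is a disc, so $r_1,r_2>0$. A component other than a disc contains a nonseparating arc, and such an arc is essential.

(b) Let $a,b$ be the arcs. An arc is disjoint from a parallel copy of itself, so we may assume that $a$ and $b$ are transverse and have distinct endpoints. If they meet, let $b_0$ be the segment of $b$ from an endpoint to the first intersection point. Join each half of $a$ to a parallel copy of $b_0$ and push the result off $a$. This gives two arcs that are disjoint from $a$ and meet $b$ fewer times than $a$ does. Since $a$ is homotopic to their concatenation, one of them is essential. Now use induction on the number of intersection points.
\end{proof}

We also use the fact that the mapping class group of a compact surface, relative to the boundary, is finitely generated. See \cite{FM} for orientable surfaces and \cite{Ko,St} for nonorientable ones.

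\begin{proof}[Proof of Theorem \ref{thm:indep}]
The local datum defines a strict symmetric monoidal $2$-functor $\Phi:\sF(\bP^+)\to\cD$ with $\Phi(u)=[|u|,\alpha_u]$. Since $\rho$ is fully faithful on $2$-morphisms, for each $2$-cobordism $\Sigma:s\Rightarrow t$ we can put
\[
S(\Sigma)=\big\{\alpha\ \big|\ [\Sigma,\alpha]=\Phi(\rho^{-1}[\Sigma])\big\}.
\]
This set is a single orbit of $\MCG(\Sigma)$. The sets $S(\Sigma)$ are preserved by isomorphisms, are closed under products and compositions, and contain the decorations of the structure $2$-cells.

Call $\Sigma$ \emph{rigid} if $S(\Sigma)$ has one element. Both $\alpha_u$ and $h^*\alpha_v$ lie in $S(|u|)$, so we must show that every $\Sigma$ is rigid. For this it suffices to find one element of $S(\Sigma)$ that is fixed by a generating set of $\MCG(\Sigma)$. In particular:

\begin{enumerate}
\item[$(*)$] Suppose that $\Sigma$ is built by products and compositions from pieces, some of which are rigid. If the automorphisms supported in the rigid pieces generate $\MCG(\Sigma)$, then $\Sigma$ is rigid.
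\end{enumerate}

\emph{Step 1: surfaces without closed components.}
We use induction on $c(\Sigma)$. If $c(\Sigma)=0$, then $\Sigma$ is a union of discs and $\MCG(\Sigma)$ is trivial. Assume that $c(\Sigma)>0$.

Fix sentences $p,p^+,p^-:\one\to m^{\otimes4}$, each consisting of two intervals, that realize the three pairings of four points. The union of $p^\pm$, $p$, and four vertical edges is one circle, so there are discs $D^\pm:p^\pm\Rightarrow p$. In each of them fix an arc, called its \emph{core}, that joins the midpoints of the two intervals of $p$.

Let $\Sigma^\circ$ be the complement of an open collar of $\partial\Sigma$. Choose generators $h_1,\dots,h_r$ of $\MCG(\Sigma^\circ)$ and an essential arc $a\subset\Sigma^\circ$. For each $i$, choose a chain from $a$ to $h_i(a)$ as in Lemma \ref{lem:arcs}(b). The arcs $a$ and $h_i(a)$ have the same endpoints. After a small perturbation of the intermediate arcs, no other endpoints coincide. The endpoints then form $n$ disjoint pairs in $\partial\Sigma^\circ$.

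Every $1$-cobordism between words is diffeomorphic to a sentence. So we can identify $\partial\Sigma^\circ$ with a sentence
\[
t^\circ=g\circ p^{\otimes n}:\one\to\one
\]
in such a way that the $i$-th pair consists of the midpoints of the $i$-th copy of $p$. (We suppress the empty structure $1$-cell $\one\to\one^{\otimes n}$.) This makes $\Sigma^\circ$ a $2$-cobordism $\id_\one\Rightarrow t^\circ$. Up to unitors, $\Sigma$ is the vertical composite of $\id_s\otimes\Sigma^\circ$ and the rest of the collar. The map $\MCG(\Sigma^\circ)\to\MCG(\Sigma)$ is onto. By $(*)$, it suffices to show that $\Sigma^\circ$ is rigid.

Let $A$ be a set consisting of one arc of our chains, or of two disjoint ones. A regular neighborhood of the union of $\partial\Sigma^\circ$ and these arcs is isomorphic to
\[
N_A=\id_g*(D_1\otimes\dots\otimes D_n).
\]
Here $D_i=D^\pm$ if an arc of $A$ ends at the $i$-th pair, with the sign determined by that arc, and $D_i=\id_p$ otherwise. We obtain an isomorphism
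\begin{equation}\label{eq:cut}
\Sigma^\circ\cong N_A\circ Q_A
\end{equation}
that takes the arcs of $A$ to the cores. The surface $Q_A$ is $\Sigma^\circ$ cut along $A$, so it is rigid by Lemma \ref{lem:arcs}(a) and induction. Give $\id_g$ its identity decoration, and give $D_i$ and $Q_A$ the unique elements of $S(D_i)$ and $S(Q_A)$. Composing them defines $\alpha_A\in S(\Sigma^\circ)$.

Two choices of \eqref{eq:cut} differ by an automorphism that is the identity near the boundary and preserves the cores. By uniqueness of regular neighborhoods, it is isotopic to one supported in $Q_A$. As $Q_A$ is rigid, $\alpha_A$ does not depend on the choice. It follows that
\begin{equation}\label{eq:equiv}
\alpha_{\{h_i(a)\}}=(h_i)_*\alpha_{\{a\}}.
\end{equation}

Now let $A=\{b,b'\}$, where $b$ ends at the $i$-th pair. Let $N'$ be obtained from $N_A$ by replacing $D_i$ with the identity of its source. The unit axiom, the functoriality of $\otimes$, and the interchange law give an isomorphism $N_A\cong N_{\{b\}}\circ N'$. It takes the core of $D_i$ to itself up to isotopy, and it preserves decorations by Lemma \ref{lem:dec}. Therefore $\alpha_A$ is the composite decoration of $N_{\{b\}}\circ(N'\circ Q_A)$. This is a decomposition \eqref{eq:cut} for $\{b\}$, and its second factor is rigid. Thus $\alpha_A=\alpha_{\{b\}}$, and by symmetry $\alpha_{\{b\}}=\alpha_{\{b'\}}$.

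Following the chains, we find that $\alpha_{\{a\}}=\alpha_{\{h_i(a)\}}$ for all $i$. By \eqref{eq:equiv}, every generator fixes $\alpha_{\{a\}}$. So $\Sigma^\circ$ is rigid.

\emph{Step 2: closed surfaces $\Sigma:\id_\one\Rightarrow\id_\one$.}
Let $V\subset\Sigma$ be a finite disjoint union of closed discs that meets every component. Identify $\partial V$ with a sentence. Then $\Sigma=\overline{\Sigma\setminus V}\circ V$, and both factors are rigid by Step 1. This defines $\alpha_V\in S(\Sigma)$.

If $V$ lies in the interior of another such union $V'$, apply associativity to
\[
\overline{\Sigma\setminus V'}\circ\overline{V'\setminus V}\circ V .
\]
It gives $\alpha_V=\alpha_{V'}$, whichever identifications of $\partial V$ and $\partial V'$ were used. Any two unions can be shrunk until they are disjoint, and then both lie in the interior of a third. Hence $\alpha_V$ is independent of all choices. For any automorphism $h$ we get $h_*\alpha_V=\alpha_{h(V)}=\alpha_V$.

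\emph{Step 3: the general case.}
Up to unitors, $\Sigma$ is the product of a surface $\Sigma_0$ without closed components and a closed surface $\Sigma_1$. Since $\MCG(\Sigma)=\MCG(\Sigma_0)\times\MCG(\Sigma_1)$, the surface $\Sigma$ is rigid by $(*)$.
\end{proof}

\section{The Classification of $2$-dimensional Extended HFTs}

\subsection{A presentation of $\Bord_2^Y$}
Writing out the definition of a $2$-datum gives a presentation $\bP_2^Y$. It has a generating object $(m,\theta)$ for each $\theta\in Y(m)$. It has a generating $1$-morphism $(W,\theta)$ for each $\theta\in Y(W)$, where $W$ is $\ell$ or an elbow; the generator $(\ell,\gamma)$ plays the role of $F(\gamma)$. The generating $2$-morphisms are:
\begin{enumerate}[(i)]
\item the values of $F$ on homotopies of paths, its compositors, and its unit constraints;
\item the naturality cells $f_W(\gamma)$, for $W$ an elbow and $\gamma$ a path in $Y(W)$;
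\item the components $\alpha_D(\theta)$, for $D$ a generating disc of $\bP$ and $\theta\in Y_0(D)$.
\end{enumerate}
The generators in (i) and (ii) come with inverses. The relations are the axioms of a $2$-functor for $F$, of a transformation for $f_W$, and of a modification for $\alpha_D$.

The bicategory $\sF(\bP_2^Y)$ carries a universal $2$-datum. Let $\bP^Y$ be obtained by adding as relations all components of the equations $\alpha_u=h^*\alpha_v$, for the relations $u=v$ of $\bP$. By Remark \ref{rem:choices}, the objects of $\bP^Y(\cC)$ are the local data in $\cC$, and $\sF(\bP^Y)$ is functorial in $Y$. The $1$-morphisms of $\sF(\bP^Y)$ are exactly the pairs $(s,\theta)$, where $s$ is a sentence of $\bP^+$ and $\theta\in Y_0(s)$.

\begin{theorem}\label{thm:pres}
There is a strict symmetric monoidal equivalence $\rho^Y:\sF(\bP^Y)\to\Bord_2^Y$, natural in $Y$.
\end{theorem}

\begin{proof}
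\emph{Step 1: the tautological datum.}
For a word $a$, let $\ell_a$ be the sentence obtained from $a$ by replacing $m$ with $\ell$ and $\one$ with $\id_\one$. Let $s:a\to b$ be a sentence and let $\gamma$ be a path in $Y(s)$. Give $s\times I$ the structure $\gamma$ and push its vertical sides into the source and target. This yields an invertible $2$-morphism
\[
\mathrm{Cyl}(\gamma):(\ell_b,\gamma|_b)\circ(s,\gamma_0)\Rightarrow(s,\gamma_1)\circ(\ell_a,\gamma|_a)
\]
of $\Bord_2^Y$.

Put $F(\theta)=(m,\theta)$ and $F(\gamma)=(\ell,\gamma)$. A homotopy of paths is a structure on a square, and this defines $F$ on $2$-morphisms. The compositors and unit constraints are reparametrization squares. If $s$ is an elbow or a structure $1$-cell, put $f_s(\theta)=(s,\theta)$ for all $\theta\in Y(s)$, with naturality cells $\mathrm{Cyl}(\gamma)$.

We need to know that $F$ is a $2$-functor, that these $f_s$ are transformations, that $f_\kappa$ restricts to the structure $1$-cell over $Y_0(\kappa)$, and that the naturality cells of $f_\ell=F(\pi)$ are the $\mathrm{Cyl}(\gamma)$. Each of these statements equates two unions of discs with the same boundary. The structures on the two sides are pulled back from a single structure over $\Delta\times m$ or $\Delta\times s$, for a contractible parameter space $\Delta$, along bundle maps that agree on the boundary. The components of this base are contractible and $\pi_2\Gamma=0$. So the two bundle maps are homotopic relative to the boundary, and the statements hold.

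For an arbitrary sentence $s$ we now have $f_s(\theta)=(s,\theta)$. Its naturality cells are again the $\mathrm{Cyl}(\gamma)$, because the cylinder on $s$ is the union of the cylinders on its pieces.

For any $\Sigma:s\Rightarrow t$, the assignment $\theta\mapsto[\Sigma,\theta]$ is a decoration. Indeed, the modification axiom along a path $\gamma$ says that attaching to $(\Sigma,\gamma_0)$ a collar with structure $\gamma|_{\partial\Sigma}$ gives $[\Sigma,\gamma_1]$. The required homotopy puts, at time $\tau$, the structure $\gamma_\tau$ on $\Sigma$ and the rest of $\gamma|_{\partial\Sigma}$ on the collar.

These decorations are preserved by isomorphisms and satisfy \eqref{eq:dec}. If we use them for the generating discs, then $\alpha_u(\theta)=[|u|,\theta]$ for every paragraph $u$, so we have a local datum in $\Bord_2^Y$. It defines a strict $2$-functor $\rho^Y$, natural in $Y$. From now on $\alpha_u$ refers to the universal local datum in $\sF(\bP^Y)$. By Remark \ref{rem:choices},
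\begin{equation}\label{eq:taut}
\rho^Y(s,\theta)=(s,\theta),\qquad \rho^Y\big(\alpha_u(\Theta)\big)=[|u|,\Theta]\quad\text{for }\Theta\in Y_0(|u|).
\end{equation}

\emph{Step 2: every $2$-morphism $(s,\theta)\Rightarrow(t,\theta')$ of $\sF(\bP^Y)$ equals $\alpha_u(\Theta)$, for a paragraph $u:s\Rightarrow t$ and a structure $\Theta\in Y_0(|u|)$ extending $\theta$ and $\theta'$.}

By \eqref{eq:dec}, the $2$-morphisms of this form include the structure $2$-cells and are closed under the operations. They include the generators (iii). It remains to treat the generators (i) and (ii).

These come in families $z_k:(s,\theta_k)\Rightarrow(t,\theta'_k)$. The index $k$ runs over the space $K$ of continuous maps $\Delta\to Y(W)$, as in the following table.
\[
\begin{array}{l|l|l|l|l}
z_k & W & \Delta & s & t\\ \hline
\text{value on a homotopy} & m & \text{bigon} & \ell & \ell\\
\text{compositor} & m & \text{two intervals, end to end} & \ell\circ\ell & \ell\\
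\text{unit constraint} & m & \text{point} & \id_m & \ell\\
\text{naturality cell} & \text{elbow } a\to b & \text{interval} & \ell_b\circ W & W\circ\ell_a
\end{array}
\]
In each case $z$ is a $2$-morphism $\theta^*f_s\Rightarrow\theta'^*f_t$ of $\sF(\bP^Y)^K$. To see this, note that the evaluation map $\Delta\times K\to Y(W)$ turns the vertices, edges, and faces of $\Delta$ into objects, $1$-morphisms, and $2$-morphisms of $\Fun(\Pi_2K,\Pi_2Y(W))$. Postcomposition with $F$ is a $2$-functor on this bicategory, postcomposition with $f_W$ is a transformation, and $z$ is one of their cells.

In the four cases, let $u:s\Rightarrow t$ be, respectively: the identity; $\varepsilon*\id_\ell$ followed by a unitor; $\varepsilon^{-1}$; and the composite $\ell_b\circ W\Rightarrow W\Rightarrow W\circ\ell_a$ formed from $\varepsilon^{\pm1}$, unitors, and the unit constraint of $\otimes$.

The surface $|u|$ is a disc that collapses onto $W$. The structures $\theta_k$ and $\theta_k'$ are pulled back from $k$ along a map $\partial|u|\to\Delta\times W$ that does not depend on $k$. Its second component extends over $|u|$, as a bundle map, by the collapse. Its first component extends because $\Delta$ is contractible. This gives structures $\Theta_k\in Y_0(|u|)$ that depend continuously on $k$.

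Now $z$ and $\Theta^*\alpha_u$ are parallel $2$-morphisms of $\sF(\bP^Y)^K$. They agree at constant maps $k$, by \eqref{eq:dec} and the unit axioms for $F$ and $f_W$. Every path component of $K$ contains a constant map. By Lemma \ref{lem:ls}(b), $z_k=\alpha_u(\Theta_k)$ for all $k$. The same argument with the inverse paragraph applies to $z_k^{-1}$.

\emph{Step 3: $\rho^Y$ is an equivalence.}
We apply Theorem \ref{thm:SP}(a). Every structured $0$-manifold is isomorphic to a structured word. Every structured $1$-cobordism between words is isomorphic to one of the form $(\ell_b\circ s,\theta)$. Each component of $\ell_b\circ s$ contains an elbow or a copy of $\ell$, so $\theta$ can be deformed into $Y_0(\ell_b\circ s)$ relative to the boundary. Thus $\rho^Y$ is essentially surjective and essentially full.

It is full on $2$-morphisms by \eqref{eq:taut}, since every $2$-cobordism between sentences is isomorphic to some $|u|$. Finally, suppose that two parallel $2$-morphisms have the same image. By Step 2 they are $\alpha_u(\Theta)$ and $\alpha_v(\Theta')$. By \eqref{eq:taut} there is an isomorphism $h:|u|\to|v|$ such that $h^*\Theta'$ is homotopic to $\Theta$ relative to the boundary. Theorem \ref{thm:indep} gives
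\[
\alpha_v(\Theta')=\alpha_u(h^*\Theta')=\alpha_u(\Theta).\qedhere
\]
\end{proof}

\subsection{The structured cobordism hypothesis}
Call a contravariant functor $\cL$ from $\Gamma$-spaces to bigroupoids \emph{local} if it inverts weak equivalences and takes homotopy colimits to homotopy limits. The homotopy theory of $\Gamma$-spaces is that of presheaves of spaces on $B\Gamma$, and the representable presheaf is $\Gamma$. So for a local functor, pullback along the maps $\Gamma\to Y$ gives a natural equivalence
\begin{equation}\label{eq:yoneda}
\cL(Y)\simeq\Map_\Gamma(Y,\cL(\Gamma)),
\end{equation}
where $\Gamma$ acts on $\cL(\Gamma)$ by right translation. As in \cite{Lu}, the $O(2)$-action on $(\cC^{fd})^\sim$ is by definition this action on $\cT(\Gamma,\cC)$, transported by Theorem \ref{thm:Ps}.

\begin{theorem}\label{thm:ch}
For every symmetric monoidal bicategory $\cC$, the bicategories $\cT(Y,\cC)$ are bigroupoids, and $Y\mapsto\cT(Y,\cC)$ is local. Consequently, for every $Y$ and every space $X$ there are natural equivalences
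\[
\cT(Y,\cC)\simeq\Map_{O(2)}\big(Y,(\cC^{fd})^\sim\big),\qquad
\cT(X\times Y,\cC)\simeq\Fun\big(\Pi_2X,\cT(Y,\cC)\big).
\]
\end{theorem}

\begin{proof}
Theorems \ref{thm:pres} and \ref{thm:SP}(b) give natural equivalences
\[
\cT(Y,\cC)\to\SymMon(\sF(\bP^Y),\cC)\leftarrow\bP^Y(\cC).
\]
A morphism of $\bP^Y(\cC)$ is invertible as soon as its components at the generating objects are. Each generating object comes from $\bP^\Gamma$ along some map $\Gamma\to Y$, and $\bP^\Gamma(\cC)$ is a bigroupoid by Theorem \ref{thm:Ps}. Hence $\bP^Y(\cC)$ is a bigroupoid.

Put $\cL_0(Y)=(\cC^{Y(m)})^\sim$ and $\cL_2(Y)=\bP_2^Y(\cC)^\sim$. Let $\cL_1(Y)$ be the bigroupoid of $1$-data, defined by omitting the generators (iii) and their relations. Explicitly, a $1$-morphism of $\cL_1(Y)$ consists of an equivalence $\varphi:F\to F'$ in $\cC^{Y(m)}$ and of invertible $2$-morphisms $f'_W\circ\varphi_a\Rightarrow\varphi_b\circ f_W$ in $\cC^{Y(W)}$. Indeed, naturality in the generators (i) and (ii) is exactly the transformation axiom and the modification axiom for these cells. A $1$-morphism of $\cL_2(Y)$ must in addition be compatible with the $\alpha_D$.

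For $i=1,2$, let $\cA_i(\cC)$ be the bigroupoid of diagrams in $\cC$ consisting of a single $i$-morphism. Let $\partial\cA_i(\cC)$ be the bigroupoid of their boundaries, that is, of pairs of objects or of parallel $1$-morphisms. Let $x$ run over the generating $i$-morphisms of $\bP$. Put $K_x=Y(x)$ if $i=1$, and $K_x=Y_0(x)$ if $i=2$. The description above gives a square, natural in $Y$:
\[
\xymatrix{
\cL_i(Y)\ar[r]\ar[d] & \prod_x\cA_i(\cC^{K_x})\ar[d]\\
\cL_{i-1}(Y)\ar[r] & \prod_x\partial\cA_i(\cC^{K_x}).
}
\]
The vertical maps are fibrations, because an $i$-morphism can be transported along an equivalence of its boundary. They have the same fibers, namely the families of $i$-morphisms with the given boundaries. So the square is a homotopy pullback.

Exchanging the variables gives $\cA_i(\cC^K)\simeq\Map(K,\cA_i(\cC))$, and likewise for $\partial\cA_i$. Evaluation at a frame is a natural weak equivalence from each of $Y(m)$ and $K_x$ to the underlying space of $Y$. The underlying space functor preserves homotopy colimits. Hence $\cL_0$ and both right-hand corners are local. Homotopy pullbacks of local functors are local, so $\cL_1$ and $\cL_2$ are local.

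Satisfying a relation is invariant under equivalence, so $\bP^Y(\cC)$ is a union of components of $\cL_2(Y)$. Let $u=v$ be a relation of $\bP$, and choose a framing $\theta_0\in\Gamma(|u|)$ of the disc $|u|$. As $y$ runs over the equivariant maps $\Gamma\to Y$, the structures $y\circ\theta_0$ meet every path component of $Y(|u|)\simeq Y$. By Lemma \ref{lem:ls}(b) and Remark \ref{rem:choices}, a $2$-datum is therefore a local datum if and only if its pullback along every such $y$ is one.

Thus \eqref{eq:yoneda} for $\cL_2$ restricts to an equivalence $\bP^Y(\cC)\simeq\Map_\Gamma(Y,\bP^\Gamma(\cC))$. This proves locality and, by Theorem \ref{thm:Ps}, the first equivalence. The second follows from $\Map_\Gamma(X\times Y,-)\simeq\Map(X,\Map_\Gamma(Y,-))$.
\end{proof}

In particular, an oriented or unoriented E-HFT with any target $X$ is the same as a $2$-functor from $\Pi_2X$ to the bigroupoid of oriented or unoriented extended topological field theories.

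\subsection{$\Alg$-valued oriented extended HFTs}
An algebra $A$ is fully dualizable in $\Alg$ if and only if it is finitely generated projective over $\Bbbk$ and over $A\otimes A^{\op}$. An invertible bimodule extends to a Morita context, uniquely up to unique isomorphism. Hence $\cT(\Gamma,\Alg)\simeq\Sep$.

A Morita context $({}_{A'}U_A,{}_AV_{A'})$ induces an isomorphism $A/[A,A]\to A'/[A',A']$, which sends $[yx]$ to $[xy]$ for $x\in U$ and $y\in V$. The context is \emph{compatible} with symmetric forms $\lambda:A\to\Bbbk$ and $\lambda':A'\to\Bbbk$ if $\lambda(yx)=\lambda'(xy)$ for all $x,y$. Let $\Frob$ be the bigroupoid of separable symmetric Frobenius $\Bbbk$-algebras $(A,\lambda)$, compatible Morita contexts, and their isomorphisms.

\begin{theorem}[{\cite[Chapter 3]{SP}}]\label{thm:frob}
For every commutative ring $\Bbbk$ there is an equivalence $\cT(\ori,\Alg)\simeq\Frob$. It sends $Z$ to $A=Z(\mathrm{pt}_+)$, with the form on $A/[A,A]\cong Z(S^1)$ given by the disc.
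\end{theorem}

Let $\chi:N\to H$ be a crossed module, and let $e$ be the identity of $H$. The $2$-groupoid $\mathcal B\chi$ has one object, the elements of $H$ as $1$-morphisms, and $2$-morphisms $(n,h):h\Rightarrow\chi(n)h$. Horizontal composition is $(n,h)*(n',h')=(n\cdot{}^hn',hh')$. We say that $\chi$ gives the $2$-type of $X$ if $\Pi_2X\simeq\mathcal B\chi$. For a connected CW-complex one can take $\chi:\pi_2(X,X^1)\to\pi_1(X^1)$, by \cite{MW}.

An $H$-graded algebra $A$ is \emph{strongly graded} if $A_hA_{h'}=A_{hh'}$ for all $h,h'$. It is a \emph{Frobenius $H$-algebra} if each $A_h$ is finitely generated projective over $\Bbbk$ and $A$ has a symmetric bilinear form $\eta$ with $\eta(ab,c)=\eta(a,bc)$, which pairs $A_h$ perfectly with $A_{h^{-1}}$ and trivially with the other components.

\begin{definition}\label{def:chi}
A \emph{separable Frobenius $\chi$-algebra} is a strongly graded Frobenius $H$-algebra $(A,\eta)$ with $A_e$ separable, together with a homomorphism $u:N\to A^\times$ such that
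\[
u_n\in A_{\chi(n)},\qquad a\,u_n=u_{{}^hn}\,a\qquad(n\in N,\ a\in A_h).
\]
These are the objects of $\Frob^\chi$. A $1$-morphism $(A,\eta,u)\to(A',\eta',u')$ is a graded Morita context $(U,V)$ such that $(U_e,V_e)$ is compatible with $\eta(-,1)$ and $\eta'(-,1)$, and $u'_nx=xu_n$ for all $x\in U_e$ and $n\in N$. The $2$-morphisms are the isomorphisms of graded Morita contexts.
\end{definition}

\begin{theorem}\label{thm:chi}
Let $\Bbbk$ be a commutative ring and let $X$ be a connected CW-complex whose $2$-type is given by $\chi$. Then $\EHFT(X,\Alg)\simeq\Frob^\chi$.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:ch} and \ref{thm:frob}, $\EHFT(X,\Alg)\simeq\Fun(\mathcal B\chi,\Frob)$. We may restrict to $2$-functors that preserve identity $1$-morphisms strictly.

\emph{Objects.} Such a $2$-functor gives an object $(A_e,\lambda)$ of $\Frob$, invertible bimodules $A_h$, and associative unital isomorphisms $A_h\otimes_{A_e}A_{h'}\to A_{hh'}$. The bimodules and isomorphisms amount to a strongly graded algebra $A=\bigoplus_hA_h$.

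The context determined by $A_h$ is $(A_h,A_{h^{-1}})$, with the multiplication of $A$. It is compatible exactly when $\lambda(ab)=\lambda(ba)$ for $a\in A_h$ and $b\in A_{h^{-1}}$. So compatibility for all $h$ means that the form $\eta(a,b)=\lambda((ab)_e)$ is symmetric. Each $A_h$ is finitely generated projective over $A_e$, and hence over $\Bbbk$. The form $\eta$ is perfect because
\[
A_{h^{-1}}\cong\mathrm{Hom}_{A_e}(A_h,A_e)\cong\mathrm{Hom}_\Bbbk(A_h,\Bbbk),
\]
where the second isomorphism is composition with $\lambda$. Conversely, $\eta$ determines $\lambda=\eta(-,1)$.

The $2$-morphism $(n,h)$ is sent to a bimodule isomorphism $\psi_{n,h}:A_h\to A_{\chi(n)h}$. Put $u_n=\psi_{n,e}(1)$. Apply naturality of the multiplication to the identities
\[
(n,e)*(1,h)=(n,h),\qquad(1,h)*(n,e)=({}^hn,h).
\]
The first gives $\psi_{n,h}(a)=u_na$, and the second then gives $au_n=u_{{}^hn}a$ for $a\in A_h$. Preservation of vertical composition says that $u$ is a homomorphism.

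Conversely, let $u$ be as in Definition \ref{def:chi}. Then $u_n$ commutes with $A_e$, so left multiplication by $u_n$ is a bimodule isomorphism. Naturality of the multiplication is the identity $(u_na)(u_{n'}a')=u_{n\cdot{}^hn'}\,aa'$ for $a\in A_h$, which follows from the axioms for $u$.

\emph{Morphisms.} A transformation consists of a compatible invertible $(A'_e,A_e)$-bimodule $U_e$ and isomorphisms
\[
A'_h\otimes_{A'_e}U_e\cong U_e\otimes_{A_e}A_h
\]
that are multiplicative, unital, and natural in the $2$-morphisms of $\mathcal B\chi$. The first two conditions say that these isomorphisms define a graded left $A'$-action on $U=U_e\otimes_{A_e}A$ that commutes with the right action.

Conversely, for a graded bimodule $U$ over strongly graded algebras, the multiplication maps $A'_h\otimes_{A_e'}U_e\to U_h\leftarrow U_e\otimes_{A_e}A_h$ are isomorphisms \cite{Dade}. So every graded bimodule arises in this way from $U_e$. This correspondence respects tensor products, and $U$ is invertible exactly when $U_e$ is.

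Naturality in $(n,e)$ is the equation $u'_nx=xu_n$ for $x\in U_e$. It implies naturality in $(n,h)=(n,e)*(1,h)$. Finally, a modification is a bimodule isomorphism $U_e\to U'_e$ whose extension $U\to U'$ is $A'$-linear. This is the same as an isomorphism of graded bimodules.
\end{proof}

\begin{remark}\label{rem:central}
Let $\sum_ip_i^h\otimes q_i^h\in A_h\otimes A_{h^{-1}}$ be dual to $\eta$. The quasi-biangular algebras of \cite{So} are defined by asking for a \emph{central} element $z\in A_e$ with $\sum_ip^h_izq^h_i=1$ for all $h$. This implies that $A_e$ is separable, but over a general ring it is too strong, even up to Morita equivalence.

For example, let $D$ be a central division algebra of degree $p$ over $\Bbbk=\mathbb F_p(t)$. With its reduced trace it defines a theory, by Theorem \ref{thm:frob}. Any algebra Morita equivalent to $D$ is central simple of degree divisible by $p$. For every symmetric Frobenius form on such an algebra, $\sum_ip^e_izq^e_i$ is a scalar multiple of the reduced trace of $z$, which vanishes for central $z$. For this reason Definition \ref{def:chi} asks only for separability.
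\end{remark}

\section{Unoriented Theories and General Tangential Structures}

\subsection{The $O(2)$-action on separable algebras}
Let $A$ be an object of $\Sep$. Its center $R$ is a finite \'etale $\Bbbk$-algebra, and $A$ is an Azumaya algebra over $R$. Conversely, every Azumaya algebra over a finite \'etale $\Bbbk$-algebra lies in $\Sep$; see \cite{AG,KO}. Using the reduced trace, put
\[
t_A=\mathrm{Tr}_{R/\Bbbk}\circ\mathrm{Trd}_{A/R}:A\to\Bbbk .
\]

\begin{lemma}\label{lem:trace}
The form $t_A$ is a symmetric Frobenius form, and $t_{A^{\op}}=t_A$. Every Morita context between objects $A$ and $A'$ of $\Sep$ is compatible with $t_A$ and $t_{A'}$.
\end{lemma}

\begin{proof}
The form $t_A$ commutes with base change. All three assertions can be checked after a faithfully flat extension of $\Bbbk$, and separately on the factors of a finite product of rings. So we may assume that $A=\prod_i\mathrm{End}(V_i)$ and $A'=\prod_i\mathrm{End}(V_i')$, with $V_i$ and $V_i'$ free of positive rank. We may also assume that the context consists of $\bigoplus_i\mathrm{Hom}(V_i,V'_i)$ and $\bigoplus_i\mathrm{Hom}(V'_i,V_i)$, paired by composition. Then $t_A$ is the sum of the matrix traces. The trace pairing on matrices is perfect over every ring, the trace is invariant under transposition, and $\mathrm{tr}(yx)=\mathrm{tr}(xy)$.
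\end{proof}

The involution of $\Sep$ sends $A$ to $A^{\op}$. It sends a context $({}_{A'}U_A,{}_AV_{A'})$ to $(V,U)$, regarded as a context from $A^{\op}$ to $A'^{\,\op}$.

\begin{prop}\label{prop:action}
As an $O(2)$-space, $\cT(\Gamma,\Alg)$ is equivalent to $\Sep$, with $O(2)$ acting through $\det:O(2)\to\Z/2$ by this involution.
\end{prop}

\begin{proof}
The projection $\Gamma\to\ori$ commutes with right translations. So the forgetful map
\[
\cT(\ori,\Alg)\to\cT(\Gamma,\Alg)
\]
is $O(2)$-equivariant, where $O(2)$ acts on the source through $\Z/2$ by reversal of orientation. Under Theorems \ref{thm:Ps} and \ref{thm:frob}, this map is $(A,\lambda)\mapsto A$.

Let $\cT^{\mathrm{can}}\subset\cT(\ori,\Alg)$ be the full sub-bigroupoid on which $\lambda=t_A$. By Lemma \ref{lem:trace}, it is a union of components, and it maps to $\cT(\Gamma,\Alg)$ by an equivalence. It remains to show that reversal preserves $\cT^{\mathrm{can}}$, and to identify the resulting action of $\Z/2$.

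Let $Z$ be an oriented theory and put $A_\pm=Z(\mathrm{pt}_\pm)$. Then $Z$ corresponds to $(A_+,\lambda_+)$, and its reverse corresponds to $(A_-,\lambda_-)$. The cusps make the values of the two elbows into a Morita context $(U,V)$ between $A_+$ and $A_-^{\op}$. The module $Z(S^1)$ is the tensor product of $U$ and $V$ over both algebras. The two pairings of the context identify it with $A_+/[A_+,A_+]$ and with $A_-/[A_-,A_-]$. Under these identifications, $\lambda_+$ and $\lambda_-$ are both the value of the disc. So the context is compatible with $\lambda_+$ and $\lambda_-$, as is also observed in \cite[Section 4]{So}. By Lemma \ref{lem:trace}, $\lambda_+=t_{A_+}$ if and only if $\lambda_-=t_{A_-}$. Thus $\cT^{\mathrm{can}}$ is invariant.

To identify the action, let $\mathrm{Pair}$ be the following bigroupoid. An object consists of:
\begin{itemize}
\item algebras $A_+$ and $A_-$ in $\Sep$;
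\item left $A_\pm\otimes A_\mp$-modules $M_\pm$ that are invertible as $(A_\pm,A_\mp^{\op})$-bimodules;
\item mutually inverse isomorphisms $\sigma_\pm:M_\pm\to M_\mp$ that are linear over both algebras.
\end{itemize}
A $1$-morphism is a pair of invertible $(A'_\pm,A_\pm)$-bimodules $U_\pm$, with isomorphisms $(U_\pm\otimes U_\mp)\otimes_{A_\pm\otimes A_\mp}M_\pm\cong M'_\pm$ compatible with $\sigma_\pm$ and $\sigma_\pm'$. A $2$-morphism is a pair of bimodule isomorphisms that respects these. The group $\Z/2$ acts on $\mathrm{Pair}$ by exchanging the signs. The projection to $A_+$ is an equivalence $\mathrm{Pair}\simeq\Sep$, because $M_+$ identifies $A_-$ with $A_+^{\op}$ and $\sigma_+$ identifies $M_-$ with $M_+$.

Evaluate a theory on the point, on the elbow $\one\to m\otimes m$, and on the flip of this elbow, each with its two orientations. The flip is an involution, so this defines a $2$-functor $\cT^{\mathrm{can}}\to\mathrm{Pair}$. It is equivariant by construction. There is also an equivariant $2$-functor $\Sep\to\mathrm{Pair}$. It sends $A$ to the object with $A_+=A$, $A_-=A^{\op}$, $M_\pm=A$, and $\sigma_\pm=\id$. It sends a context $(U,V)$ to $U_+=U$ and $U_-=V$, with the isomorphism $U\otimes_AV\cong A'$.

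Both $2$-functors become equivalences after projection to $A_+$, so both are equivalences. Hence $\cT^{\mathrm{can}}\simeq\Sep$ as $\Z/2$-spaces.
\end{proof}

\subsection{The classification for all tangential structures}
Let $\Gamma^+$ be the identity component of $\Gamma$. For a $\Gamma$-space $Y$ we have $B=Y_{h\Gamma}$, and $\widehat B=Y_{h\Gamma^+}$ is the double cover of $B$ classified by $w$.

\begin{theorem}\label{thm:all}
For every commutative ring $\Bbbk$ and every tangential structure $Y$,
\[
\cT(Y,\Alg)\simeq\Map_{\Z/2}(\widehat B,\Sep).
\]
In particular, this bigroupoid depends only on the $2$-type of $B$ and on $w$. If $w=0$, it is equivalent to $\Fun(\Pi_2B,\Sep)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:ch} and Proposition \ref{prop:action}, $\cT(Y,\Alg)\simeq\Map_\Gamma(Y,\Sep)$, where $\Gamma$ acts on $\Sep$ through $\Gamma/\Gamma^+=\Z/2$. The left adjoint of restriction along $\Gamma\to\Z/2$ is $Y\mapsto Y_{h\Gamma^+}$. This gives the equivalence. Its right-hand side is the space of sections of a bundle of $2$-types pulled back along $w:B\to B\Z/2$, and the remaining assertions follow.
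\end{proof}

For a finite \'etale $\Bbbk$-algebra $R$, let $\mathrm{Az}(R)$ be the bigroupoid of Azumaya $R$-algebras, $R$-linear Morita contexts, and their isomorphisms. It is a Picard bigroupoid under $\otimes_R$, with
\[
\pi_0=\Br(R),\qquad\pi_1=\mathrm{Pic}(R),\qquad\pi_2=R^\times .
\]
The involution $A\mapsto A^{\op}$ is symmetric monoidal and acts on all three groups by inversion. For $\pi_1$ and $\pi_2$ this holds because the involution exchanges the two entries of a context $(L,L^{-1})$, and of an automorphism $(z,z^{-1})$ of the identity context.

\begin{definition}
Let $R$ be a local system of finite \'etale $\Bbbk$-algebras on $B$. Form the bundle of Picard bigroupoids over $B$ whose fiber at $b$ is $\widehat B_b\times_{\Z/2}\mathrm{Az}(R_b)$. The \emph{twisted Brauer group} $\Br^w(B;R)$ is the abelian group of homotopy classes of its sections.
\end{definition}

\begin{theorem}\label{thm:brauer}
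For every commutative ring $\Bbbk$ and every tangential structure $Y$,
\[
\pi_0\,\cT(Y,\Alg)\cong\coprod_{[R]}\Br^w(B;R)/\mathrm{Aut}(R),
\]
where $[R]$ runs over the isomorphism classes of local systems of finite \'etale $\Bbbk$-algebras on $B$. If $\Bbbk$ is a field, there is an exact sequence
\[
0\to H^2(B;R^\times_w)\to\Br^w(B;R)\to H^0(B;\Br(R)_w)\to H^3(B;R^\times_w).
\]
If $\Bbbk$ is separably closed, then $\pi_0\,\cT(Y,\Alg)$ is the set of isomorphism classes of pairs consisting of a finite covering $\widetilde B\to B$ and a class in $H^2(\widetilde B;\Bbbk^\times_w)$.
\end{theorem}

\begin{proof}
Let $\mathrm{Et}$ be the groupoid of finite \'etale $\Bbbk$-algebras. A Morita context induces an isomorphism of centers. This gives a $2$-functor $\Sep\to\mathrm{Et}$ that is invariant under the involution, and whose homotopy fiber over $R$ is $\mathrm{Az}(R)$. So we obtain a map
\[
\Map_{\Z/2}(\widehat B,\Sep)\to\Map(B,\mathrm{Et}).
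\]
Its target is the groupoid of local systems $R$. Its homotopy fiber over $R$ is the space of sections that defines $\Br^w(B;R)$. The first assertion follows from Theorem \ref{thm:all} and the exact sequence of this fibration.

If $\Bbbk$ is a field, each $R_b$ is a finite product of fields, so $\mathrm{Pic}(R_b)=0$. We then have fiber sequences of connective spectra
\[
K(R_b^\times,2)\to\mathrm{Az}(R_b)\to\Br(R_b),
\]
natural in $R_b$ and compatible with the involution. The stated sequence is part of the long exact sequence of the corresponding twisted cohomology groups of $B$. The term to the left of $H^2(B;R_w^\times)$ is $H^{-1}(B;\Br(R)_w)=0$.

If $\Bbbk$ is separably closed, then $R$ is the algebra of functions on the fibers of a finite covering $\widetilde B\to B$, and $\Br(R_b)=0$. Hence $\Br^w(B;R)\cong H^2(B;R^\times_w)\cong H^2(\widetilde B;\Bbbk^\times_w)$, compatibly with automorphisms of the covering.
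\end{proof}

\begin{example}
Let $\Bbbk$ be separably closed, of any characteristic, and let $X$ be a CW-complex.

(a) For $B=X\times BSO(2)$, an oriented E-HFT is given by a finite covering $\widetilde X\to X$ and an element of $H^2(\widetilde X;\Bbbk^\times)\times H^0(\widetilde X;\Bbbk^\times)$. For $X=K(G,1)$ in characteristic zero, this is the case studied in \cite{Da,So}. For $X=S^2$, the theories whose covering is connected are parametrized by $\Bbbk^\times\times\Bbbk^\times$. Only those with first coordinate $1$ are pulled back from an aspherical target.

(b) For $B=X\times BO(2)$, an unoriented E-HFT is given by a finite covering $\widetilde B$ of $X\times BO(2)$ and a class in $H^2(\widetilde B;\Bbbk^\times_w)$. For connected $X$ these coverings are the finite $(\pi_1X\times\Z/2)$-sets. No condition on $\pi_1X$ is needed.
\end{example}

\end{document}
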